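# Primary factorization in iterated mixed-norm spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lechner, Motakis, Müller and Schlumprecht proved that every operator on $L_1(X)$ can be compressed, up to a small error, to a scalar, provided the Haar system space $X$ satisfies two conditions excluding $\ell_1$. We remove both conditions, replace $L_1$ by an arbitrary Haar system space, and allow any number of parameters. Among the consequences, $L_p(C[0,1])$, $C([0,1],L_p)$, $L_p(L_\infty)$ and $L_{p_1}(L_{p_2}(\cdots L_{p_d}))$ are primary for all exponents in $[1,\infty)$.

## 1. Results

Scalars $\mathbb K$ are real or complex. A Banach space $Z$ is *primary* if, whenever $Z=Y\oplus Y'$, one of the summands is isomorphic to $Z$. Call $Z$ *$C$-reducible* if for every operator $T$ on $Z$ and every $\varepsilon>0$ there are operators $A,B$ on $Z$ and a scalar $\lambda$ with
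$$AB=\mathrm{Id},\qquad \|A\|\|B\|\le C,\qquad \|ATB-\lambda\,\mathrm{Id}\|<\varepsilon. \tag{1}$$
In the language of [8], $T$ is a $C$-projectional factor with error $\varepsilon$ of a scalar operator. Taking $\varepsilon=1/4$ shows that the identity factors through $T$ or $\mathrm{Id}-T$ with constant $4C$. This is the *uniform primary factorization property* (UPFP).

Let $\Delta=\{-1,1\}^{\mathbb N_0}$ carry its Haar measure. Let $S$ be the space of locally constant functions on $\Delta$, identified with the dyadic step functions on $[0,1)$. A *Haar system space* [8] is the completion $X$ of $S$ under a norm such that $\|1\|=1$ and $\|u\|$ depends only on the distribution of $|u|$. Examples are all separable rearrangement invariant (r.i.) spaces on $[0,1]$, and $C(\Delta)$.

For a Banach space $F$, let $X(F)$ be the completion of $S\otimes F$ under $\big\|\,\|f(\cdot)\|_F\big\|_X$. We write $\mathcal H^1$ for the dyadic Hardy space, with constants included.

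### Previous results

- Capon proved that $L_p(L_q)$ is primary for $1<p,q<\infty$ [3], and that $L_p(F)$ is primary when $F$ has a symmetric basis [4].
- Lechner, Motakis, Müller and Schlumprecht [8] proved that $L_1(X)$ is $1$-reducible and primary if the Haar system space $X$ satisfies two conditions: $(\star)$ the Rademacher sequence is not equivalent to the $\ell_1$ basis, and $(\star\star)$ no subsequence of the normalized Haar system is equivalent to the $\ell_1$ basis.
- The same authors [9] treated general two-parameter spaces, but only for Haar multipliers. They reduced a multiplier to a combination of the identity and Capon's triangular projection.
- Lechner and Speckhofer [10] treated one-parameter spaces with weakly null Rademacher sequence.
- In 2026, A. and P. Acuaviva [2] proved that $L_p(L_1)$, $1<p<\infty$, has the UPFP and is primary. Transfer results for $\ell_1$-, $c_0$- and $\ell_\infty$-sums appear in [1].

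### New results

**Theorem A.** *Let $d\ge1$ and let $X_1,\dots,X_d$ be arbitrary Haar system spaces. Each of the spaces*
$$X_1(X_2(\cdots X_d)),\qquad X_1(\cdots X_d(\ell_\infty)),\qquad X_1(\cdots X_{d-1}(\mathcal H^1))$$
*is $C$-reducible for some $C$, and hence has the UPFP. For $L_1(X)$, condition $(\star)$ alone gives $C=1$.*

**Theorem B.** *A space in Theorem A is primary in each of the following cases:*

1. *its outermost space is $L_p$, $1\le p<\infty$, or $C(\Delta)$;*
2. *it is $X_1(\cdots X_d)$, and $X_d$ is a separable r.i. space with Boyd indices in $(1,\infty)$.*

These theorems contain the main theorem of [8] and the results quoted from [2] and [3]. For exponents in $[1,\infty)$, they also show that the following spaces are primary.

- $L_p(X)$ for **every** Haar system space $X$.
- $L_p(L_\infty)\cong L_p(\ell_\infty)$. This is item (b) of the list of open cases at the end of [8].
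- $L_p(C(K))$ and $C(K,L_p)$ for uncountable compact metric $K$, using Milutin's theorem $C(K)\cong C(\Delta)$. These are items (d) and (f) of that list, for such $K$ and finite $p$.
- $L_{p_1}(L_{p_2}(\cdots L_{p_d}))$ for every $d$.
- $L_1(\mathcal H^1)$, which was asked for in [9].

We do not claim primariness, as opposed to the UPFP, beyond the cases of Theorem B.

**Method and credit.** We first remove certain atoms from $T$. We then compress $T$ to a multiplier that depends only on the order of the $d$ Haar levels, and finally compress that multiplier to a scalar. The main new step is the expansion in Section 5, which replaces the compactness arguments of [8].

Faithful Haar systems go back to Enflo and Maurey [12], and choosing them randomly follows [8, 9, 15]. Iterated limits and triangular projections come from [4, 9]. Lemma 5 uses a standard transference substitution for martingale transforms, and Proposition 6 is in the spirit of Capon's local products [3].

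## 2. Preliminaries

Let $r_0,r_1,\dots$ be the coordinates of $\Delta$. Let $\mathcal D_n$ be the set of cylinders determined by $r_0,\dots,r_{n-1}$, and let $I_n(s)\in\mathcal D_n$ contain $s$. For $I\in\mathcal D_n$, the Haar function $h_I=1_Ir_n$ has *level* $n$. Write $\mathsf E_n$ for conditional expectation onto $\mathcal D_n$, and $D_n=\mathsf E_{n+1}-\mathsf E_n$.

Put $[d]=\{1,\dots,d\}$, $S_d=S^{\otimes d}$ and $\langle f,g\rangle=\int fg$. Adjoints refer to this pairing. A *box* is a product of cylinders.

**Convention for Sections 2–6.** Fix a Banach space $F\neq0$, and put
$$Z=X_1(\cdots X_d),\qquad Z(F)=X_1(\cdots X_d(F)).$$
If $F=\mathbb K$, we also allow $X_d=\mathcal H^1$. An operator $T$ on $Z$ is called *bounded* if $T\otimes\mathrm{Id}_F$ is bounded on $Z(F)$, and $\|T\|$ denotes the latter norm. It dominates the ordinary operator norm. Only the $\ell_\infty$ assertion requires $F\ne\mathbb K$.

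For $H\subset[d]$, define $Z_H$ using only the variables in $H$, with the same convention. It is isometrically the subspace of functions independent of the other variables.

A *sign function of level $N$* is $\xi=\sum_{K\in\mathcal D_N}\theta_Kh_K$ with $\theta_K=\pm1$. It is *random* if the $\theta_K$ are independent and symmetric. Put $\gamma_i=\inf_I\|1_I\|_{X_i}$. We use three facts.

**(F1)** For some $c>0$, we have $c\|f\|_1\le\|f\|_Z\le\|f\|_\infty$ on $S_d$. If $\gamma_i=0$, then
$$\sup\{\|f\|_Z: |f|\le1_{\{t_i\in K\}},\ K\in\mathcal D_N\}\to0\qquad(N\to\infty).$$
If $\gamma_i>0$, every positive unital operator on $S$ has norm at most $1/\gamma_i$ when it acts in variable $i$.

**(F2)** In each variable, $\mathsf E_n$ is contractive and multiplication by any $a\in S$ is bounded. Consequently, tensoring with, or integrating against, a locally constant function of the variables outside $H$ is bounded between $Z_H$ and $Z$. Also $\mathsf E_n^{\otimes d}\to\mathrm{Id}$ strongly, so an element of $Z(F)$ is determined by its integrals over boxes.

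**(F3)** Let $\xi_0,\xi_1,\dots$ be sign functions of strictly increasing levels, and let $m<k_0<k_1<\cdots$. The maps
$$Ju=u(\xi_0,\xi_1,\dots),\qquad Vu=r_m\,u(r_{k_0},r_{k_1},\dots)$$
act isometrically in each variable. Their adjoints are contractive left inverses.

*Verification.* A Haar system norm is a lattice norm invariant under permutations of $\mathcal D_n$. On any given $u\in S$, conditional expectation onto a finite clopen partition is an average of such permutations, so it is contractive. It follows that $\max(\|u\|_1,\gamma_i\|u\|_\infty)\le\|u\|_{X_i}\le\|u\|_\infty$.

A positive operator $Q$ on $S$ satisfies $\|(Q\otimes\mathrm{Id})f(\cdot)\|\le Q(\|f(\cdot)\|)$ pointwise for vector-valued $f$. It therefore acts in variable $i$ with at most its norm on $X_i$. These remarks give (F1) and (F2).

The $\xi_n$ are independent symmetric signs on $\Delta$, so $J$ preserves distributions. Moreover, $JJ^*u$ is the conditional expectation of $u$ given $\xi_0,\dots,\xi_n$ for large $n$. The map $V$ is such a $J$ followed by a unimodular multiplier. This gives (F3).

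The space $\mathcal H^1$ occurs only innermost, so scalar estimates suffice. Its norm is $\|(|\mathsf E_0u|^2+\sum|D_nu|^2)^{1/2}\|_1$. It lies between $c\|u\|_1$ (Davis' inequality) and $\|u\|_2$, which gives (F1) with $\gamma_d=0$. The operators $\mathsf E_n$ decrease the square function, and multiplication by $a\in S$ commutes with all but finitely many $D_n$. This gives (F2). Finally, $J$ and $V$ preserve the distribution of the square function. The projections $JJ^*$ and $VV^*$ commute with $\mathsf E_0$ and every $D_n$, and are contractive on $L_1(\ell_2)$. This gives (F3). ∎

## 3. Limit forms and order multipliers

Order the pairs $(n,i)\in\mathbb N_0\times[d]$ lexicographically and call them *times*. For $H\subset[d]$, let $\mathrm{Ord}(H)$ be the set of lists containing each element of $H$ exactly once. Juxtaposition denotes concatenation of lists. For $\mathbf n=(n_i)_{i\in H}$, let $\mathrm{ord}(\mathbf n)$ list $H$ by increasing time $(n_i,i)$.

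For $c\in\mathbb K^{\mathrm{Ord}(H)}$, define the *order multiplier*
$$M_c=\sum_{\mathbf n}c_{\mathrm{ord}(\mathbf n)}\bigotimes_{i\in H}D_{n_i}$$
on locally constant functions. Put
$$\mathcal B_H=\{c: M_c\text{ is bounded on }Z_H\},\qquad\mathcal B_\emptyset=\mathbb K.$$
This is a linear subspace of a finite-dimensional space, and so it is closed. Put $P=(\mathrm{Id}-\mathsf E_0)^{\otimes d}$.

A bounded operator $T$ defines a $d$-linear form on $S\otimes S$ by
$$\Phi(u_1\otimes v_1,\dots,u_d\otimes v_d)=\langle T(u_1\otimes\dots\otimes u_d),v_1\otimes\dots\otimes v_d\rangle.$$
For $a\in S$ and a random sign function $\xi$ of level $N$, put
$$\delta_N(a)=\sum_{K\in\mathcal D_N}ah_K\otimes h_K=\mathbb E(a\xi\otimes\xi). \tag{2}$$
If $a,b$ are constant on the cells of $\mathcal D_N$, then $\mathbb E(a\xi\otimes b\xi)=\delta_N(ab)$.

Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. Set $\Phi_\emptyset=\Phi$ and, for a list $\pi$ not containing $i$,
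$$\Phi_{i\pi}(\dots,a,\dots)=\lim_{N\to\mathcal U}\Phi_\pi(\dots,\delta_N(a),\dots),$$
where the displayed argument is in slot $i$. Thus $\Phi_\pi$ takes arguments from $S$ in the slots of $\pi$, and from $S\otimes S$ elsewhere. The sequences involved are bounded by (2) and (F1), so the limits exist. Write $\mathbf 1=(1,\dots,1)$.

**Lemma 1.** *Let $\rho$ be a list disjoint from $H$. For every choice of arguments $x$,*
$$(\Phi_{\rho\pi}(x))_{\pi\in\mathrm{Ord}(H)}\in\mathcal B_H.$$

*Proof.* First let $H=[d]$ and $x=\mathbf 1$, and put $c_\pi=\Phi_\pi(\mathbf 1)$. Fix $k$. Choose integers $N(n,i)$, for $n<k$ and $i\in[d]$, strictly increasing with time. Take independent random sign functions $\xi^i_n$ of level $N(n,i)$, and continue each sequence by Rademacher functions of higher levels. Let $J_i$ be given by (F3), and put $J=\bigotimes J_i$.

For $I\in\mathcal D_n$ we have $J_ih_I=(J_i1_I)\xi_n^i$. For levels below $k$, averaging over the last sign function shows that $\mathbb E(J_ih_I\otimes J_ih_{I'})=0$ if $I\ne I'$, and that
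$$\mathbb E(J_ih_I\otimes J_ih_I)=\delta_{N(n,i)}(\mathbb EJ_i1_I)=|I|\,\delta_{N(n,i)}(1).$$
With $P_k=(\mathsf E_k-\mathsf E_0)^{\otimes d}$, independence gives
$$\mathbb E(P_kJ^*TJP_k)=\sum_{n_1,\dots,n_d<k}\Phi\big(\delta_{N(n_1,1)}(1),\dots,\delta_{N(n_d,d)}(1)\big)\bigotimes_iD_{n_i}.$$
This operator has norm at most $4^d\|T\|$. Let the $N(n,i)$ tend to $\mathcal U$ one at a time, starting with the latest. The limit is $M_cP_k$. Since $k$ is arbitrary, $M_c$ is bounded.

Next let $H$ be arbitrary and $\rho$ empty. By multilinearity, assume $x_i=a_i$ for $i\in H$ and $x_i=u_i\otimes v_i$ otherwise. Apply the first case to the operator
$$f\mapsto\int T\Big(\big(f\cdot\textstyle\bigotimes_{i\in H}a_i\big)\otimes\bigotimes_{i\notin H}u_i\Big)\bigotimes_{i\notin H}v_i\;dt_{H^c}$$
on $Z_H$, which is bounded by (F2). The case of general $\rho$ follows by taking limits in the closed space $\mathcal B_H$. ∎

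## 4. Removing atoms

Call $T$ *diffuse* if there are $\omega_N\to0$ such that
$$|\langle Tf,g\rangle|\le\omega_N\|f\|_\infty\|g\|_\infty$$
whenever $f,g\in S_d$ and one of them is supported in a set $\{t_i\in K\}$ with $K\in\mathcal D_N$. Let $\mathcal C=\{i:\gamma_i>0\}$.

**Lemma 2.** *For every bounded $T$ there are $A_0,B_0$ with $A_0B_0=\mathrm{Id}$ and $\|A_0\|\|B_0\|\le\prod_{i\in\mathcal C}\gamma_i^{-2}$ such that $A_0TB_0$ is diffuse.*

*Proof.* **A criterion.** A bounded operator $T'$ is diffuse provided that, for every $i$, every $s\in\Delta$ and every box indicator $g$,
$$\sup\{|\langle T'f,g\rangle|:f\in S_d,\ |f|\le1_{\{t_i\in I_N(s)\}}\}\to0. \tag{3}$$

Indeed, by (F1), the maps $f\mapsto\langle T'f,\cdot\rangle$ and $g\mapsto\langle T'\cdot,g\rangle$ extend to operators from $C(\Delta^d)$ to the space of measures on $\Delta^d$. Every measure $\nu$ in either range satisfies $|\nu|(\{t_i=s\})=0$. For the first map this holds because $T'f\in L_1$. For the second it follows from (3) and density.

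Every operator from a $C(K)$ space into a weakly sequentially complete space is weakly compact [5, VI.7.6]. The space of measures is weakly sequentially complete, and its relatively weakly compact sets have uniformly countably additive variations [5, IV.9]. Hence
$$\sup_\nu|\nu|(\{t_i\in I_N(s)\})\downarrow0,$$
where $\nu$ ranges over the images of the two unit balls. By Dini's theorem the convergence is uniform in $s$. This proves the criterion.

By (F1), condition (3) is automatic for $i\notin\mathcal C$. If $\mathcal C$ is empty, take $A_0=B_0=\mathrm{Id}$. Assume now that it is not.

**A Cantor set.** For $\tau\in\Delta^{\mathcal C}$ and a box indicator $w$ in the remaining variables, put $e_{\tau,w}(f)=\int f(\tau,t')w(t')\,dt'$. By (F1) and (F2), these functionals are bounded on $Z$, uniformly in $\tau$. By density they depend weak\* continuously on $\tau$. Let $\nu_{\tau,w}$ be the measure on $\Delta^d$ representing $f\mapsto e_{\tau,w}(Tf)$. Consider
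$$\mathcal R_{i,w}=\{(\tau,s):|\nu_{\tau,w}|(\{t_i=s\})>0\}\subset\Delta^{\mathcal C}\times\Delta.$$
The functions $(\tau,s)\mapsto|\nu_{\tau,w}|(\{t_i\in I_N(s)\})$ are lower semicontinuous, so $\mathcal R_{i,w}$ is Borel. Its section at each $\tau$ is countable. It is therefore meager, by the Kuratowski–Ulam theorem [6, 8.41].

Mycielski's theorem [6, 19.1] states that, given countably many meager relations on $\Delta$, there is a Cantor set none of whose tuples of distinct points lies in any of them. Choose such a set $\Gamma$ for the relations $\mathcal R_{i,w}$.

**The operators.** Take a homeomorphism $\psi:\Delta\to\Gamma$ and a continuous retraction $q:\Delta\to\Gamma$ [6, 2.8]. Put $n(y)=\sup\{n:I_n(y)\cap\Gamma\ne\emptyset\}$ and $\mathsf E_\infty=\mathrm{Id}$. Define
$$\mathsf Au=u\circ\psi,\qquad (\mathsf Bu)(y)=(\mathsf E_{n(y)}u)(\psi^{-1}q(y)).$$
Both maps preserve $S$; for $\mathsf B$, note that $\min(n(y),m)$ is locally constant for each $m$. Both are positive and unital, and $\mathsf{AB}=\mathrm{Id}$. Since $n(y)<\infty$ off $\Gamma$,
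$$\mathsf B1_{I_N(s)}\downarrow1_{\{\psi(s)\}}\quad\text{pointwise}.$$

Let $A_0$ and $B_0$ act as $\mathsf A$ and $\mathsf B$ in every variable of $\mathcal C$. The norm bound follows from (F1). Let $g=v\otimes w$ be a box indicator, and let $\psi$ act coordinatewise on $\Delta^{\mathcal C}$. Then
$$\langle A_0TB_0f,g\rangle=\int v(\tau)\int B_0f\,d\nu_{\psi\tau,w}\,d\tau.$$
For $i\in\mathcal C$ and $T'=A_0TB_0$, the supremum in (3) is thus at most
$$\iint(\mathsf B1_{I_N(s)})(t_i)\,d|\nu_{\psi\tau,w}|(t)\,d\tau\ \longrightarrow\ \int|\nu_{\psi\tau,w}|(\{t_i=\psi(s)\})\,d\tau.$$
For almost every $\tau$, its coordinates and $s$ are pairwise distinct. The last integral therefore vanishes by the choice of $\Gamma$. ∎

## 5. Reduction to an order multiplier

Call a linear or bilinear form on $S$ *diffuse* if, on arguments of supremum norm at most one, it is bounded by a constant $C$, and by numbers $\omega_N\to0$ when some argument is supported in one cell of $\mathcal D_N$. By (2), if $T$ is diffuse, then fixing all but one slot of any $\Phi_\pi$ gives a diffuse form.

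**Lemma 3.** *Let $\alpha$ be a diffuse linear form, $\beta$ a diffuse bilinear form, and $a,b\in S$. If $\xi$ is a random sign function of level $N$, then*
$$\alpha(a\xi)\to0,\qquad\beta(a\xi,b\xi)-\beta(\delta_N(ab))\to0$$
*in mean square as $N\to\infty$.*

*Proof.* Assume $|a|,|b|\le1$. Since $\sum_K|\alpha(ah_K)|\le C$, we have
$$\mathbb E|\alpha(a\xi)|^2=\sum_K|\alpha(ah_K)|^2\le C\omega_N.$$
For large $N$, the mean of $\beta(a\xi,b\xi)$ is $\beta(\delta_N(ab))$. Its variance is at most $2\sum_Kp_K^2$, where
$$p_K^2=\sum_{K'}|\beta(ah_K,bh_{K'})|^2=\mathbb E|\beta(ah_K,b\xi)|^2\le\omega_N^2.$$
Khintchine's inequality gives $\sum_Kp_K\le\kappa\,\mathbb E\sum_K|\beta(ah_K,b\xi)|\le\kappa C$, with $\kappa$ absolute. So the variance is at most $2\kappa C\omega_N$. ∎

**Proposition 4.** *Let $T$ be bounded and diffuse, and put $\lambda_\sigma=\Phi_\sigma(\mathbf 1)$ for $\sigma\in\mathrm{Ord}([d])$. Then $\lambda\in\mathcal B_{[d]}$. For every $\varepsilon>0$ there is $J=\bigotimes J_i$, with each $J_i$ as in (F3), such that*
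$$\|PJ^*TJP-M_\lambda\|<\varepsilon.$$

*Proof.* The first assertion is contained in Lemma 1.

An *$H$-tuple* is $x=(x_1,\dots,x_d)$, where $x_i$ is $1$ or a Haar function for $i\in H$, and $x_i$ has the form $h_I\otimes h_{I'}$ for $i\notin H$. The level of $h_I\otimes h_{I'}$ is the larger of its two levels. An entry of level $n$ in slot $i$ has time $(n,i)$; the entry $1$ has no time. Every tuple $x\ne\mathbf 1$ has a unique latest entry, whose level we call $\operatorname{lev}x$. There are finitely many tuples of each level.

Define
$$\partial(h_I\otimes h_{I'})=\begin{cases}1_I,&I=I',\\0,&I\ne I',\end{cases}$$
and let $\partial_G$ apply $\partial$ in the slots of $G$. The expansion
$$1_I=|I|\cdot1+\sum_{L\supsetneq I}\pm\frac{|I|}{|L|}h_L$$
has coefficients whose absolute values sum to one. Expanding multilinearly, we obtain:

$(*)$ If $G\subset H^c$ does not contain the slot of the latest entry of the $H$-tuple $x$, then $\partial_Gx$ is an absolutely convex combination of $(H\cup G)$-tuples with that same latest entry.

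Let $\eta_n>0$ be numbers to be specified in Step 4. They will depend only on the spaces and on $\varepsilon$.

**Step 1: construction of $J$.** Write $\Psi_\pi(x)=\Phi_\pi(Jx)$, where $J$ acts in slot $i$ as $J_i$ or $J_i\otimes J_i$. We arrange the following for every $H$, every $\pi\in\mathrm{Ord}(H)$, and every $H$-tuple $x$ with latest time $(n,i)$:
$$|\Psi_\pi(x)|\le\eta_n\qquad\text{if }i\in H, \tag{4}$$
$$|\Psi_\pi(x)-\Psi_{i\pi}(\partial_ix)|\le\eta_n\qquad\text{if }i\notin H. \tag{5}$$

Choose the sign functions $\xi_n^i$ defining $J_i$ in the order of the times $(n,i)$. At time $(n,i)$ there are finitely many requirements. In each of them, the images of the entries outside slot $i$ are already fixed. So are $J_i1_I$ for $I\in\mathcal D_n$, and the images under $J_i$ of Haar functions of lower level. Let $\xi_n^i=\xi$ be random of level $N$, and recall that $J_ih_I=(J_i1_I)\xi$ for $I\in\mathcal D_n$.

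The expression in (4) has the form $\alpha(a\xi)$ with $\alpha$ diffuse. So does the expression in (5) when $x_i=h_I\otimes h_{I'}$ and the two levels differ. When the levels are equal, it has the form
$$\beta(a\xi,b\xi)-\lim_{N'\to\mathcal U}\beta(\delta_{N'}(ab)),\qquad a=J_i1_I,\quad b=J_i1_{I'},$$
with $\beta$ diffuse, because $ab=J_i\partial x_i$.

There are arbitrarily large $N$ for which all the finitely many numbers $\beta(\delta_N(ab))$ are within $\eta_n/2$ of their limits. For a sufficiently large such $N$, Lemma 3 shows that all requirements hold with positive probability. Take $N$ above all earlier levels and fix a successful $\xi$.

**Step 2: remainders.** Define multilinear forms $R_\pi$, by downward induction on the length of $\pi$, through
$$\Psi_\pi(x)=\sum_{G\subset H^c}R_{[G]\pi}(\partial_Gx). \tag{6}$$
Here $\pi\in\mathrm{Ord}(H)$, $x$ is an $H$-tuple, and $[G]$ lists $G$ by increasing time of the entries of $x$. The term $G=\emptyset$ is $R_\pi(x)$. So (6) determines $R_\pi$ on tuples, and we extend it multilinearly.

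We claim that, for a constant $C_d$ depending only on $d$,
$$|R_\pi(x)|\le C_d\,\eta_{\operatorname{lev}x}\qquad(x\ne\mathbf 1). \tag{7}$$
For $H=[d]$ this is (4). Otherwise, let $i$ be the slot in $H^c$ whose entry is latest among those in $H^c$. If $i\in G$, then $[G]=[G\setminus\{i\}]\,i$. By (6) for the list $i\pi$, extended linearly in slot $i$, the terms with $i\in G$ sum to $\Psi_{i\pi}(\partial_ix)$. Hence
$$R_\pi(x)=\Psi_\pi(x)-\Psi_{i\pi}(\partial_ix)-\sum_{\emptyset\ne G\subset H^c\setminus\{i\}}R_{[G]\pi}(\partial_Gx).$$
The latest entry of $x$ lies in a slot of $H\cup\{i\}$. Thus $(*)$ and the induction hypothesis bound every term in the sum. If the latest entry is in slot $i$, the first difference is bounded by (5). Otherwise each of its two terms is bounded by (4) and $(*)$. This proves (7).

**Step 3: the remainders give bounded multipliers.** For every list $\rho$ disjoint from $H$ and all arguments $x$,
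$$(R_{\rho\pi}(x))_{\pi\in\mathrm{Ord}(H)}\in\mathcal B_H. \tag{8}$$
It suffices to treat tuples. Apply (6) to $\rho\pi$. Its left side gives a vector in $\mathcal B_H$ by Lemma 1. The lists $[G]$ do not depend on $\pi$. So (8) follows by downward induction on the length of $\rho$.

**Step 4: summation.** Associate an operator on $S$ to each possible entry:
$$U_1=\mathrm{Id},\qquad U_{h_L}u=\frac{h_L\,(u-\mathsf E_{n+1}u)}{|L|}\quad(L\in\mathcal D_n),\qquad U_{h_K\otimes h_{K'}}u=\frac{\langle u,h_K\rangle}{|K||K'|}h_{K'}.$$
The number $\langle U_{h_K\otimes h_{K'}}h_I,h_{I'}\rangle$ is $1$ if $(I,I')=(K,K')$, and $0$ otherwise. Also, $U_{h_L}$ multiplies $h_I$ by the mean of $h_L/|L|$ over $I$. Therefore
$$\partial(h_I\otimes h_{I'})=\sum_a\langle U_ah_I,h_{I'}\rangle\,a, \tag{9}$$
where $a$ runs through $1$ and the Haar functions.

For an $H$-tuple $y$ and $c\in\mathcal B_H$, put
$$T_{y,c}=\Big(M_c\bigotimes_{i\in H}U_{y_i}\Big)\otimes\bigotimes_{i\notin H}U_{y_i}.$$
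The factors outside $H$ have rank one, so $T_{y,c}$ is bounded by (F2). It depends linearly on $c$. Hence $\|T_{y,c}\|\le\kappa_y\max_\pi|c_\pi|$, where $\kappa_y$ depends only on $y$ and the spaces. We choose the $\eta_n$ at the outset so that
$$C_d\sum_{y\ne\mathbf 1}\kappa_y\,\eta_{\operatorname{lev}y}<\varepsilon.$$
Here and below, $y$ runs through the $H$-tuples for all $H\subset[d]$.

Put $c(y)=(R_\pi(y))_{\pi\in\mathrm{Ord}(H)}$. By (7) and (8), the series $\sum_yT_{y,c(y)}$ converges absolutely. Its term $y=\mathbf 1$ is $M_\lambda$, and the other terms have total norm less than $\varepsilon$.

It remains to identify the sum with $PJ^*TJP$. Both operators are unchanged by multiplication by $P$ on either side. So it suffices to compare their values at $\bigotimes h_{I_i}$, paired with $\bigotimes h_{I_i'}$. Put $x=(h_{I_i}\otimes h_{I'_i})_i$. By (9), the $H$-tuples contribute exactly $R_{[H]}(\partial_Hx)$. By (6) for the empty list,
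$$\sum_HR_{[H]}(\partial_Hx)=\Psi_\emptyset(x)=\Big\langle J^*TJ\bigotimes h_{I_i},\bigotimes h_{I'_i}\Big\rangle.$$
This completes the proof. ∎

## 6. Reduction of an order multiplier to a scalar

Call $j\in\{2,\dots,d\}$ *good* if the operators $\mathsf E_0+\sum_n\pm D_n$, acting in variable $j$ on $Z_{\{j,\dots,d\}}$, have a common norm bound $b_j<\infty$. Otherwise call $j$ *bad*.

**Lemma 5.** *Let $\lambda\in\mathcal B_{[d]}$, and let $i<j$ with $j$ bad. If $i,j$ are adjacent in the list $\sigma$, and $\sigma'$ is obtained by interchanging them, then $\lambda_\sigma=\lambda_{\sigma'}$.*

*Proof.* Fix $L\ge1$ and $\epsilon\in\{0,1\}^L$. Assign to each variable $k$ a window of levels $[N_k,N_k+3L)$. Take $N_i=N_j=N$, and let the windows otherwise be disjoint and ordered according to $\sigma$.

Let $f(t_j,\dots,t_d)$ be $F$-valued and depend only on the first $L$ coordinates of each variable. Define $\Lambda f\in Z(F)$ as follows.

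- In each variable $k>j$, apply $u\mapsto r_{N_k}u(r_{N_k+1},r_{N_k+2},\dots)$.
- For $n<L$, replace the coordinate $r_n(t_j)$ by $r_{N+3n+2\epsilon_n}(t_i)\,r_{N+3n+1}(t_j)$.
- Multiply by $\prod_{k<j,\,k\ne i}r_{N_k}(t_k)$.

For fixed $t_1,\dots,t_{j-1}$, the substitution preserves the distribution in $t_j$. Together with (F3), this shows that $\Lambda$ is an isometry. (If $X_d=\mathcal H^1$, then $d$ is good, so $X_j$ is always a Haar system space.)

Let $D_n$ act in variable $j$. Then $\Lambda D_nf$ has level exactly $N+3n+2\epsilon_n$ in $t_i$ and $N+3n+1$ in $t_j$. In every other variable its levels lie in the assigned window. So, if $f$ has mean zero in $t_j$,
$$M_\lambda\Lambda f=\Lambda\sum_{n<L}c_{\epsilon_n}D_nf,\qquad\{c_0,c_1\}=\{\lambda_\sigma,\lambda_{\sigma'}\}.$$
It follows that
$$|c_0-c_1|\,\Big\|\sum_{n<L}(-1)^{\epsilon_n}D_nf\Big\|\le(2\|M_\lambda\|+|c_0+c_1|)\|f\|.$$
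If $c_0\ne c_1$, this makes $j$ good, a contradiction. ∎

**Proposition 6.** *There are $A_1,B_1$ with*
$$A_1B_1=\mathrm{Id},\qquad PB_1=B_1,\qquad A_1P=A_1,\qquad\|A_1\|\|B_1\|\le\prod_{j\text{ good}}b_j^2,$$
*such that $M_\lambda B_1=\lambda_{(d,\dots,1)}B_1$ for every $\lambda\in\mathcal B_{[d]}$.*

*Proof.* Let $V$ act in every variable by $u\mapsto r_0\,u(r_1,r_3,r_5,\dots)$. Put $m(j,n)=2(dn+j)$. These are distinct positive even integers, and $m(j,n)>n$. For bad $j$ let $W_j=\mathrm{Id}$. For good $j$ let
$$W_j=\mathsf E_0^{(j)}+\sum_n\Big(\prod_{i<j}r_{m(j,n)}(t_i)\Big)D_n^{(j)},$$
where the superscript indicates the variable.

For fixed $t_1,\dots,t_{j-1}$, this is one of the transforms in the definition of goodness. Hence $\|W_j\|\le b_j$, $W_j^*=W_j$ and $W_j^2=\mathrm{Id}$. Put
$$B_1=W_2\cdots W_dV,\qquad A_1=B_1^*=V^*W_d\cdots W_2.$$
Then $A_1B_1=\mathrm{Id}$, and the norm bound holds.

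The space $S_d$ is spanned by tensor products of Walsh functions. The level of a nonconstant Walsh function is the largest index of a coordinate occurring in it. After $V$ is applied, every factor is nonconstant and contains no positive even index.

For good $j$, if the $j$th factor currently has level $n$, then $W_j$ inserts the new index $m(j,n)$ into every factor $i<j$. The operators applied afterwards neither change the $j$th factor nor remove this index. Thus $B_1$ maps each Walsh tensor to a Walsh tensor with nonconstant factors whose levels satisfy
$$n_i>n_j\qquad\text{whenever }i<j\text{ and }j\text{ is good}.$$
In particular $PB_1=B_1$, and taking adjoints gives $A_1P=A_1$.

In the list $\sigma=\mathrm{ord}(\mathbf n)$, every good $j$ precedes all $i<j$. If $\sigma\ne(d,\dots,1)$, then some $i$ immediately precedes some $j>i$, and this $j$ must be bad. Interchanging them preserves the stated property of $\sigma$. By Lemma 5 it also preserves $\lambda_\sigma$. Finitely many such interchanges lead to $(d,\dots,1)$. ∎

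## 7. Proofs of the theorems

### Theorem A for the first and third families

Let $T$ be bounded in the sense of Section 2. Take $A_0,B_0$ from Lemma 2, apply Proposition 4 to $A_0TB_0$, and take $A_1,B_1$ from Proposition 6. Put $A=A_1J^*A_0$ and $B=B_0JB_1$. Then $AB=\mathrm{Id}$, and
$$ATB-\lambda_{(d,\dots,1)}\mathrm{Id}=A_1\big(PJ^*A_0TB_0JP-M_\lambda\big)B_1.$$
The right side can be made arbitrarily small. This gives (1) with
$$C=\prod_{i\in\mathcal C}\gamma_i^{-2}\prod_{j\text{ good}}b_j^2. \tag{10}$$
For $F=\mathbb K$, this proves the assertion. For general $F$, it proves (1) for all operators on $Z(F)$ of the form $T\otimes\mathrm{Id}_F$.

### The constant one for $L_1(X)$

Suppose $X$ satisfies $(\star)$. Then $\inf_I\|1_I\|_X=0$. Otherwise the norm would be equivalent to the supremum norm, in which the Rademacher sequence is equivalent to the $\ell_1$ basis. Thus $\mathcal C=\emptyset$.

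Put $x_L=\sum_{n<L}r_n$. For every $\delta>0$ we have $|x_L|/L\le\delta+1_{\{|x_L|>\delta L\}}$. The weak law of large numbers therefore gives $\|x_L\|_X=o(L)$.

We claim that $\mathcal B_{[2]}$ consists only of constant vectors. Otherwise $Q=\sum_{n_1\le n_2}D_{n_1}\otimes D_{n_2}$ would be bounded. Fix $s$ and let $u=2^L1_{I_L(s)}-1$. Then $\|u\otimes x_L\|\le2\|x_L\|_X=o(L)$, whereas
$$\|Q(u\otimes x_L)\|=\Big\|\sum_{n<L}\mathsf E_{n+1}u\otimes r_n\Big\|\ge\int\max_{1\le k\le L}|\mathsf E_ku|\ge\sum_{k=1}^L\frac{2^k-1}{2^{k+1}}\ge\frac L4.$$
This proves the claim. So $M_\lambda$ is a multiple of $P$, and we may use $B_1=V$ and $A_1=V^*$ in the preceding argument. This gives $C=1$.

### Theorem A for $\ell_\infty$

**Lemma 7.** *For every sequence $(T_m)$ of operators on $\ell_\infty$, there are contractions $A,B$ on $\ell_\infty$ with $AB=\mathrm{Id}$ such that every $AT_mB$ is a scalar operator.*

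*Proof.* Write $(T_mx)_n=\int x\,d\mu_{m,n}$, with $\mu_{m,n}$ finitely additive. Rosenthal's lemma [14, Lemma 1.1] states that, for a bounded sequence $(\mu_n)$ of such measures and $\delta>0$, every infinite set has an infinite subset $\Omega$ with $|\mu_n|(\Omega\setminus\{n\})<\delta$ for all $n\in\Omega$. So there are decreasing infinite sets $\Omega_k$ with
$$|\mu_{m,n}|(\Omega_k\setminus\{n\})<1/k\qquad(m\le k,\ n\in\Omega_k).$$
By diagonalization, choose an infinite $\Omega$ such that each $\Omega\setminus\Omega_k$ is finite and such that, for all $m$ and $l$, both $\mu_{m,n}(\{n\})$ and $\mu_{m,n}(\{l\})$ converge as $n\to\infty$ in $\Omega$. Call the first limit $\lambda_m$.

For $x$ supported in $\Omega$, $k\ge m$ and $n\in\Omega\cap\Omega_k$,
$$\Big|(T_mx)_n-\mu_{m,n}(\{n\})x_n-\sum_{l\in\Omega\setminus\Omega_k}\mu_{m,n}(\{l\})x_l\Big|\le\frac{\|x\|}k.$$
Since $k$ is arbitrary, the sequence $(T_mx-\lambda_mx)_n$ converges along $\Omega$.

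Partition $\Omega$ into infinite sets $N_l^+,N_l^-$, $l\in\mathbb N$, with free ultrafilters $\mathcal U_l^\pm$ on them. Let $Bx$ equal $\pm x_l$ on $N_l^\pm$ and zero off $\Omega$. Put
$$(Ay)_l=\tfrac12\Big(\lim_{\mathcal U_l^+}y-\lim_{\mathcal U_l^-}y\Big).$$
Then $AB=\mathrm{Id}$, and $A$ annihilates every sequence that converges along $\Omega$. Hence $AT_mB=\lambda_m\mathrm{Id}$. ∎

Now let $T$ be any operator on $Z(\ell_\infty)$. Apply Lemma 7 to the countably many operators $x\mapsto\int T(f\otimes x)\,g$, where $f,g$ are box indicators. Then $T'=(\mathrm{Id}\otimes A)T(\mathrm{Id}\otimes B)$ satisfies
$$\int T'(f\otimes x)\,g=\lambda(f,g)\,x$$
for some scalars $\lambda(f,g)$.

For $z\in Z$, let $T_0z\in Z$ be the first coordinate of $T'(z\otimes e_1)$. The elements $T'(f\otimes x)$ and $T_0f\otimes x$ have the same integrals over boxes. By (F2) and density, $T'=T_0\otimes\mathrm{Id}_{\ell_\infty}$. The argument leading to (10), with $F=\ell_\infty$, now applies to $T'$. Since $\mathrm{Id}\otimes A$ and $\mathrm{Id}\otimes B$ are contractions whose product is the identity, Theorem A follows. ∎

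### Theorem B

Let $Z$ now denote the space in question, and let $Z=Y\oplus Y'$. By Theorem A, after interchanging the summands if necessary, $\mathrm{Id}=AQB$, where $Q$ is the projection onto $Y$ along $Y'$. Then $QBA|_Y$ projects $Y$ onto $QB(Z)\cong Z$. So $Y\cong Z\oplus G$ for some $G$.

In case 1, we have $Z\cong\ell_p(Z)$ or $Z\cong c_0(Z)$. For the latter, use $C(\Delta)\cong c_0(C(\Delta))$ and the fact that $C(\Delta,F)$ is the injective tensor product of $C(\Delta)$ and $F$.

In case 2, we have $X_d\cong X_d(\ell_2)$ by [11, Proposition 2.d.4], so $Z\cong Z(\ell_2)$. Krivine's theorem ([7], [11, Theorem 1.f.14]) states that every operator on a Banach lattice $Z$ acts boundedly, coordinate by coordinate, on $Z(\ell_2)$.

In both cases, $Z$ is isomorphic to a space of $Z$-valued sequences on which $Q$ acts boundedly coordinatewise. Splitting into even and odd coordinates gives $Z\cong Z\oplus Z$. Shifting the complemented subspace of $Y$-valued sequences gives $Z\cong Z\oplus Y$. Pełczyński's decomposition argument [13] finishes the proof:
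$$Y\cong Z\oplus G\cong Z\oplus Z\oplus G\cong Z\oplus Y\cong Z.\qquad∎$$

## References

1. A. Acuaviva, *Preservation of primariness under $\ell_1$-, $c_0$-, and $\ell_\infty$-sums of Banach spaces*, arXiv:2606.26417.
2. A. Acuaviva and P. Acuaviva, *Mathematical discovery in the wild: AI-guided proofs in Banach space theory*, arXiv:2607.17388, Theorem 9.1.
3. M. Capon, *Primarité de $L^p(L^r)$, $1<p,r<\infty$*, Israel J. Math. 42 (1982).
4. M. Capon, *Primarité de $L^p(X)$*, Trans. Amer. Math. Soc. 276 (1983).
5. N. Dunford and J. T. Schwartz, *Linear Operators, Part I*, Interscience, 1958.
6. A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
7. J.-L. Krivine, *Théorèmes de factorisation dans les espaces réticulés*, Séminaire Maurey–Schwartz 1973–74.
8. R. Lechner, P. Motakis, P. F. X. Müller and Th. Schlumprecht, *The space $L_1(L_p)$ is primary for $1<p<\infty$*, Forum Math. Sigma 10 (2022).
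9. R. Lechner, P. Motakis, P. F. X. Müller and Th. Schlumprecht, *Multipliers on bi-parameter Haar system Hardy spaces*, arXiv:2310.13089.
10. R. Lechner and T. Speckhofer, *Factorization in Haar system Hardy spaces*, arXiv:2310.10572.
11. J. Lindenstrauss and L. Tzafriri, *Classical Banach Spaces II*, Springer, 1979.
12. B. Maurey, *Sous-espaces complémentés de $L^p$, d'après P. Enflo*, Séminaire Maurey–Schwartz 1974–75.
13. A. Pełczyński, *Projections in certain Banach spaces*, Studia Math. 19 (1960).
14. H. P. Rosenthal, *On relatively disjoint families of measures, with some applications to Banach space theory*, Studia Math. 37 (1970).
15. T. Speckhofer, *Dimension dependence of factorization problems: Haar system Hardy spaces*, arXiv:2407.05187.
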